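\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Branching, Paths and Trees: Oracle Separations above the Five Shades of the SETH}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Branching, Paths and Trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{SETH, Pathwidth, Treewidth, Circuit Satisfiability, Relativization}

\usepackage{tikz}

\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\seth}{\textsc{SETH}}
\newcommand{\circseth}{\textsc{Circuit-SETH}}
\newcommand{\ppseth}{$\pw$\textsc{-SETH}}
\newcommand{\twseth}{$\tw$\textsc{-SETH}}
\newcommand{\logpwmseth}{$\log\!\pw$\textsc{M-SETH}}
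\newcommand{\csat}{\textsc{Circuit-SAT}}
\newcommand{\sat}{\textsc{SAT}}

\begin{document}

\maketitle

\begin{abstract}
With the Strong Exponential Time Hypothesis (\seth) refuted, tight lower bounds
in parameterized complexity rest on its weakenings. Three of them each assert
that an algorithmic paradigm is optimal: the \circseth\ for branching, and the
\ppseth\ and \twseth\ for dynamic programming over path and tree
decompositions. Lampis asked whether the first two are related or
incomparable. It is also unknown whether the last two are equivalent.

We answer both questions for all arguments that relativize, by constructing
three oracles. Relative to the first, \csat\ can be solved in time
$2^{\beta n}|C|^{O(1)}$, for an arbitrarily small $\beta>0$, while the \ppseth\
holds. Relative to the second, \sat\ can be solved in time
$2^{\tw^{\gamma}}|\phi|^{O(1)}$, for an arbitrarily small $\gamma>0$, while the
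\circseth\ holds. Relative to the third, \sat\ can be solved in time
$2^{4\pw/5}|\phi|^{O(1)}$, while the \twseth\ holds. Hence, branching and
dynamic programming are incomparable in the black-box sense, and trees are
strictly harder than paths. This determines exactly which implications among
these hypotheses, and the one for modulators to logarithmic pathwidth, hold
relative to every oracle: only the trivial ones do. The unrelativized questions
remain open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper asks whether progress on one of the basic paradigms of parameterized
algorithms must lead to progress on the others. An example will make the
question concrete.

Suppose that we want to satisfy a formula $\phi$ and that we receive one of
three hints. The first is a set of $k$ variables whose values make the rest of
the instance easy. The second is a path decomposition of width $k$. The third is
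a tree decomposition of width $k$. Each hint gives an algorithm running in time
$2^k|\phi|^{O(1)}$, by branching in the first case and by dynamic programming
in the other two, and no one knows how to replace the $2$ by a smaller constant
in any of them. Now imagine that someone discovers a better way to branch, which
works no matter what polynomial-time test is run at the leaves. Could we plug it
into the dynamic program? If the discovery instead concerned path
decompositions, could we extend it to trees?

There are reasons for optimism. A table of a dynamic program is indexed by $k$
bits, so filling it resembles exhaustive search. Moreover, tight lower bounds for
treewidth are routinely proved using only path decompositions, which suggests
that branchings of the tree add no difficulty. We show that, for black-box
arguments, the answer to both questions is nevertheless no. Nor does a better
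dynamic program help with branching.

\subsection{Background and Motivation}

Starting with Lokshtanov, Marx, and Saurabh~\cite{LMS18}, a long line of work
derived the optimality of dynamic programming algorithms from the
\seth~\cite{IP01}. Lampis~\cite{Lampis24} organized many weakenings of the
\seth\ into five equivalence classes. Each says that branching cannot be
improved, and they differ in the power of the test applied to a guess. The
highest class is the \circseth, where the test is an arbitrary circuit. Just
below it is the \logpwmseth, where the test is a formula of logarithmic
pathwidth. The corresponding hypotheses for dynamic programming are the
\ppseth~\cite{Lampis25} and the \twseth~\cite{LampisSum}. They state that \sat\
has no $(2-\eps)^k|\phi|^{O(1)}$ algorithm when $k$ is the width of a given path
or tree decomposition of the primal graph.

\subparagraph*{The weakenings now carry the theory.} In October 2026, two
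preprints gave $2^{o(n)}$ algorithms for $k$-\sat~\cite{Claude26,OpenAI26}; a
short proof appears in~\cite{Gaspers26}. This removes the lowest of the five
classes. The hypotheses above are not affected by these algorithms, and the
assumptions on pathwidth are being developed as a replacement~\cite{PWETH}. It
has therefore become important to know how many different assumptions we are
really making.

\subparagraph*{Two missing links.} The \logpwmseth\ implies both the \circseth\
and the \ppseth, and the latter implies the \twseth. No other implication among
the four is known. The relation between the \circseth\ and the \ppseth\ is
singled out as an open problem in~\cite{Lampis24}, which asks whether one
paradigm is stronger or whether the two are incomparable. The second missing
link is whether the \twseth\ implies the \ppseth.

\subparagraph*{Why oracles.} Each of these hypotheses implies
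P${}\neq{}$NP, so proving that one is true and another false is out of reach.
The classical way to show that two such statements are different is to separate
them relative to an oracle~\cite{BGS75}. Here this has a direct algorithmic
meaning. We allow circuits to contain black-box gates and formulas to contain
black-box constraints, and we count the variables of such a constraint as a
clique of the primal graph. Branching and dynamic programming work unchanged in
this setting, and so do the three known implications. The algorithm
of~\cite{Gaspers26} also accesses its constraints as black boxes.

\subsection{Summary of Results}

We construct three oracles (see \cref{fig:results}). In each case the fast
algorithm is deterministic, and the hypothesis that remains true holds even
against randomized algorithms.

\begin{enumerate}
\item \emph{Faster branching does not improve dynamic programming}
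(\cref{thm:branch}). For every $\beta>0$ there is an oracle relative to which
\csat\ takes time $2^{\beta n}|C|^{O(1)}$, but the \ppseth\ holds. The loss is
total: the base for branching is arbitrarily close to $1$, while the base for
dynamic programming stays exactly $2$. This is our main result.

\item \emph{Faster dynamic programming does not improve branching}
(\cref{thm:dp}). For every $\gamma>0$ there is an oracle relative to which \sat\
takes time $2^{\tw^\gamma}|\phi|^{O(1)}$, but the \circseth\ holds.

\item \emph{Faster algorithms for paths do not extend to trees}
(\cref{thm:tree}). There is an oracle relative to which \sat\ takes time
$2^{4\pw/5}|\phi|^{O(1)}$, but the \twseth\ holds.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,hyp/.style={draw,rounded corners,inner sep=5pt}]
\node[hyp] (M) at (0,0) {\logpwmseth};
\node[hyp] (C) at (-3.6,1.8) {\circseth};
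\node[hyp] (P) at (3,1.8) {\ppseth};
\node[hyp] (T) at (3,3.8) {\twseth};
\draw[->,thick] (M)--(C);
\draw[->,thick] (M)--(P);
\draw[->,thick] (P)--(T);
\draw[->,dashed] (P)--node[above]{\small\cref{thm:branch}}(C);
\draw[->,dashed] (C) to[bend left=15] node[above left]{\small\cref{thm:dp}} (T);
\draw[->,dashed] (T) to[bend left=60] node[right]{\small\cref{thm:tree}} (P);
\end{tikzpicture}
\caption{Solid arrows are implications that hold relative to every oracle.
Dashed arrows are implications that fail relative to some oracle. Together they
decide all twelve ordered pairs.}\label{fig:results}
\end{figure}

\begin{corollary}\label{cor:main}
An implication between two distinct hypotheses among the \logpwmseth, the
\circseth, the \ppseth, and the \twseth\ holds relative to every oracle if and
only if it follows by transitivity from the solid arrows of \cref{fig:results}.
\end{corollary}

\subparagraph*{What this does and does not settle.} We do not decide the
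unrelativized implications. What we show is that a proof of any of them must use
more about a computation than the input-output behavior of its gates or
constraints. In particular, the \ppseth\ can survive, relative to an oracle, the
failure of all five classes of~\cite{Lampis24}.

\subsection{Overview of Techniques}

Each oracle has two parts. A \emph{solver} answers suitably padded instances of
the problem that should be easy. The \emph{data} define an unsatisfiable
instance of the problem that should be hard, together with about $2^k$ small
modifications that each make it satisfiable. We prove that an oracle query of
length $\ell$ notices at most $k^{O(1)}\ell$ of the modifications. The
difficulty is that one query can perform a large search and can itself call the
solver.

\begin{enumerate}
\item For \cref{thm:branch}, the hard formula searches a layered graph with
$2^k$ vertices per layer and two edges leaving each vertex. The graph contains
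$2^k$ hidden disjoint paths, called wires, and the formula asks if one of them
has odd parity. Noticing a modified wire requires, in most cases, reading all of
it. The edge labels are masked, so they carry information only around cycles.
The graph is a random Feistel network, which a path decomposition can traverse
in place but in which cycles are hard to find. The dynamic program simply
guesses every turn of a wire, while the solver cannot afford enough guesses.

\item For \cref{thm:dp}, the hard circuit computes an intermediate value too long
to fit in an affordable bag. This is the easy separation.

\item For \cref{thm:tree}, the hard formula adds up entries of several locked
tables. Reading an entry requires a key that fills three quarters of a bag. A
tree decomposition opens each lock in a separate branch. A path decomposition
can open a lock at only few of its states, and between such states it sees data
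that are highly independent.
\end{enumerate}

\subsection{Previous Work}

Equivalences among problems of bounded width were studied by Iwata and
Yoshida~\cite{IY15} and by Lampis~\cite{Lampis25}. Closest in spirit to
\cref{thm:branch} is the work of Drucker, Nederlof, and Santhanam~\cite{DNS16}.
They model branching by polynomial-time randomized procedures, and show under
NP${}\not\subseteq{}$coNP/poly that such procedures cannot replace dynamic
programming for pathwidth. Our result is relativized, but it allows an arbitrary
algorithm that uses fast branching as a subroutine, and it is tight in the base
of the exponent. Oracles for limited nondeterminism and for parameterized classes
appear in~\cite{BG98,Bottesch17}. We are not aware of earlier oracle separations
among the hypotheses considered here.

Several ingredients are borrowed. Padded self-referential oracles go back
to~\cite{BGS75}, and counting the modifications that a run notices is the hybrid
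argument, as in~\cite{BBBV97}. Our analysis of Feistel networks is in the
tradition of~\cite{LR88}. The moment argument that lets us handle all queries at
once is related to presampling~\cite{Unruh07} and to~\cite{IK10}. Obtaining high
independence by adding table entries along an expander is an idea of
Siegel~\cite{Siegel04}.

\subsection{Discussion and Directions for Further Work}

The barrier is not absolute. For example, the simulation of time in square-root
space by Williams~\cite{Williams25} looks inside the gates of a circuit, and
\cref{thm:dp} does not speak about such methods. We point out three questions.

\begin{enumerate}
\item Can $2^{\beta n}$ be replaced by $2^{o(n)}$ in \cref{thm:branch}? Our
exponent of $|C|$ is proportional to $1/\beta$, because we simulate nested calls
to the solver by brute force.

\item Can the constant $4/5$ of \cref{thm:tree} be made arbitrarily small? Our
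hard formulas have pathwidth about twice their treewidth, so new instances would
be needed.

\item The circuits of \cref{thm:dp} ask queries longer than their input. Does the
separation persist if all oracle gates have fan-in $(1+o(1))n$?
\end{enumerate}

\subsection{Paper Organization}

\Cref{sec:prelim} defines the model and reduces the construction of an oracle to
a finite combinatorial statement. The three separations are proved in
\cref{sec:branch,sec:dp,sec:tree}, which can be read independently of each
other. \Cref{sec:hypo} lists the hypotheses and derives \cref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. An oracle is a function $O$ from nonempty binary strings
to $\{0,1\}$. Algorithms may be randomized, with error at most $1/3$, and a query
of length $\ell$ costs $\ell$ steps.

A \emph{circuit} may contain oracle gates of any fan-in. A \emph{formula} is a
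conjunction of clauses and of \emph{oracle constraints} $O(u_1\cdots u_r)=z$,
where $z$ and each $u_i$ is a variable or a constant. In its primal graph, two
variables are adjacent if they occur in a common clause or constraint.
Decompositions are part of the input. We fix a prefix-free encoding
$\langle I\rangle$ of instances and write $|I|$ for its length, so that
$\sum_I2^{-|I|}\le1$. We assume that $|I|$ is at least the number of variables,
at least the number of clauses and constraints, and larger than the total length
of the strings fed to oracle gates or constraints.

For $\xi\in\{0,1\}^N$ let $\xi^i$ be $\xi$ with bit $i$ flipped. For a Boolean
function $\Psi$, let $s_\Psi(\xi)$ be the number of $i$ such that $\Psi(\xi)=0$
and $\Psi(\xi^i)=1$. We use the following two results. The first is the
Satisfiability Coding Lemma.

\begin{theorem}[\cite{PPZ99}]\label{thm:ppz}
If $\Psi$ is a DNF of width at most $D$ and $\xi$ is uniform, then
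$\Pr[s_\Psi(\xi)\ge a]\le2^{-a/D}$ for all $a>0$.
\end{theorem}

\begin{theorem}[\cite{Bazzi09,Razborov09}]\label{thm:bazzi}
There is an absolute constant $c_0$ such that a DNF with at most $S$ terms has
the same acceptance probability, up to an additive $\delta\le1/2$, under the
uniform distribution and under any $c_0\log^2(S/\delta)$-wise independent
distribution of unbiased bits.
\end{theorem}

\subparagraph*{Data and solvers.} Strings beginning with $0$ are \emph{data
strings}, and those beginning with $01^k0$ form \emph{block $k$}. Strings
beginning with $1$ are \emph{calls}. A \emph{solver} is specified by a
satisfiability problem and a cost for each instance. A call $q$ is \emph{valid}
if $q=1\langle I\rangle0^j$ and $|q|$ is at least the cost of $I$. We set
$O(q)=1$ if $q$ is valid and $I$ is satisfiable relative to $O$, and $O(q)=0$
otherwise. Since $I$ only queries strings shorter than $q$, every setting of the
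data extends to a unique oracle. Moreover, $O(q)$ depends only on data strings of
length at most $|q|$. Relative to this oracle, the problem can be solved within
its cost, up to a polynomial factor, by padding the input and asking one query.

When the instances are formulas, we define the \emph{support} of a string as
follows. A data string $q$ has $\supp(q)=\{q\}$, and an invalid call has empty
support. For a valid call with formula $\phi$, take every string obtained from an
oracle constraint of $\phi$ by assigning its variables, and let $\supp(q)$ be the
union of their supports. Supports do not depend on the data, and $O(q)$ is
determined by the data in $\supp(q)$.

\begin{definition}\label{def:hard}
Fix a solver, a parameterized satisfiability problem $\Pi$, and a constant $a$.
An integer $k$ is \emph{hard} if, for every setting of the data outside block
$k$, there exist an instance $I$ of $\Pi$, a setting $G$ of block $k$, and a
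family of settings $(G^x)_{x\in X}$ of block $k$ with $|X|\ge2^k/k^a$, such that:
\begin{enumerate}
\item $I$ queries only block $k$, has size at most $k^a$, and has parameter at
most $k+a\log k$.
\item $I$ is unsatisfiable under $G$ and satisfiable under every $G^x$.
\item For every string $q$ with $|q|\le2^k$, at most $k^a|q|$ elements $x\in X$
are \emph{noticed} by $q$, meaning that $O(q)$ differs under $G$ and $G^x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:diag}
If infinitely many $k$ are hard, then the data can be set so that, for every
$\eps>0$, no algorithm with oracle $O$ solves $\Pi$ in time
$(2-\eps)^p|I|^{O(1)}$, where $p$ is the parameter.
\end{lemma}

\begin{proof}
Start with all data equal to $0$, and enumerate the triples of an algorithm $A$,
a rational $\eps\in(0,1)$, and an integer $d$. For each triple choose a hard $k$
that exceeds all values of $k$ and $\tau$ used earlier, and is so large that
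\[\tau:=d(2-\eps)^{k+a\log k}k^{ad}\le \frac{2^k}{100k^{2a}}.\]
Take $I$, $G$ and $(G^x)$ for the current data outside block $k$, and run $A$ on
$I$ under $G$ for $\tau$ steps. For each outcome of its coins, the queries have
total length at most $\tau$, so they notice at most $k^a\tau$ elements of $X$.
Hence there is an $x$ for which the runs under $G$ and $G^x$ differ with
probability at most $1/100$. Under one of these two settings, $A$ fails to give
the correct answer within $\tau$ steps with probability more than $1/3$. We give
block $k$ that setting. Later stages only change data strings longer than $\tau$
and outside block $k$, so they affect neither the runs nor the satisfiability of
$I$.
\end{proof}

From now on $N=2^k$, the integer $k$ is sufficiently large, and the data outside
block $k$ are fixed arbitrarily. Data that are longer than one bit are stored bit
by bit, at addresses consisting of a name, the arguments, and a bit position. All
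other strings of the block have value $0$.

\section{Fast Circuit-SAT and Hard Path Decompositions}\label{sec:branch}

In this section we prove our main result.

\begin{theorem}\label{thm:branch}
For every $\beta>0$ there is an oracle relative to which the satisfiability of an
$n$-input circuit $C$ can be decided in time $2^{\beta n}|C|^{O(1)}$ and the
\ppseth\ holds.
\end{theorem}

We first explain the obstacles. An affordable call can guess $k/\beta$ bits, so a
witness for the hard formula must need many more guesses than that. Furthermore,
the guesses must not be verifiable one at a time, since a circuit could then make
them deterministically. Finally, the formula has only $o(k)$ bits to spare beyond
the name of the current vertex. We meet these requirements by counting wrong
guesses in a masked counter, which can be read only at the very end.

\subsection{The Hard Formula}

Let $k=2h$ be even, and set $M=2^h$, $R=2k^2$, $L=3R^3$, and $T=L+2h$. There are
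$T$ rounds, and rounds $h+1,\ldots,h+L$ are called \emph{inner}. Let $Q$ be the
least power of two greater than $L$, and let $\Gamma=\Z_Q\times\Z_2$.

\subparagraph*{The graph.} An \emph{argument} is a pair $(t,y)$ with
$0\le t\le T+1$ and $y\in\Z_M$, and $y$ is its \emph{value}. A \emph{vertex} of
layer $t\in[T+1]$ is a triple $(t;x,y)$ with $x,y\in\Z_M$. It \emph{lies on} the
arguments $(t-1,x)$ and $(t,y)$. For all $t\in[T]$, $y\in\Z_M$ and $e\in\{0,1\}$,
choose $F_t(y,e)\in\Z_M$ independently and uniformly. The edge with \emph{choice}
$e$ leaving $(t;x,y)$ goes to
\[(t+1;\;y,\;x+F_t(y,e)).\]
This edge is \emph{owned} by the argument $(t,y)$, and both its endpoints lie on
that argument. The \emph{sources} are the vertices lying on $(0,0)$, and the
\emph{sinks} are those lying on $(T+1,0)$.

\subparagraph*{The wires.} For each inner round $t$ and each $y$, choose a
uniform bit $c_t(y)$, the \emph{correct choice}. A \emph{wire} is a sequence
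$x_h,\ldots,x_{h+L+1}$ in $\Z_M$ such that
\[x_{t+1}=x_{t-1}+F_t(x_t,c_t(x_t))\qquad\text{for all inner }t.\]
Its $L$ vertices are the $(t;x_{t-1},x_t)$ and its $L$ arguments are the
$(t,x_t)$, for inner $t$. Any two consecutive values determine a wire. Hence
there are $N$ wires, and they partition the vertices of the inner layers. Give
each such vertex $v$ a \emph{share} $b(v)\in\Z_2$, uniformly subject to the
condition that the shares of each wire sum to $0$.

\subparagraph*{The labels.} The edge with choice $e$ leaving $v=(t;x,y)$ has
\emph{weight} $(0,0)$ if $t$ is not inner. If $t$ is inner, its weight is
$(0,b(v))$ when $e=c_t(y)$ and $(1,b(v))$ otherwise. Every vertex $v$ receives a
\emph{pad} $p(v)\in\Gamma$, which is $0$ for sources and sinks, and independent
and uniform otherwise. The \emph{label} of an edge $vv'$ is its weight plus
$p(v')-p(v)$.

The setting $G$ stores the functions $F_t$ and the labels. It does not store the
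correct choices, the shares, or the pads. For a wire $w$, the setting $G^w$ is
obtained by flipping the share of the first vertex of $w$. This changes only the
labels of the two edges leaving that vertex.

We call a wire \emph{usable} if its path extends to a path from a source to a
sink.

\begin{lemma}\label{lem:formula}
There is a formula of size $k^{O(1)}$, with a path decomposition of width
$k+O(\log k)$, that is unsatisfiable under $G$ and satisfiable under $G^w$ for
every usable wire $w$.
\end{lemma}

\begin{proof}
The formula states that some path from a source to a sink has labels summing to
$(0,1)$. It simulates a program with two $h$-bit registers $x,y$ and a counter in
$\Gamma$. Initially $x$ and the counter are $0$, and $y$ is arbitrary. In round
$t$ the program guesses $e$ and adds the label of the corresponding edge to the
counter. It then adds $F_t(y,e)$ to $x$ and exchanges the names of the registers.
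At the end it requires that $y=0$ and that the counter is $(0,1)$.

Both additions are done in place, one bit at a time, using a carry bit. This is
possible because the address being read does not involve the register being
changed. Thus each step is either an oracle constraint on the current bits, or a
constant number of clauses that replace $O(1)$ bits by fresh variables. The
variables alive at each step form the bags, which have size $k+\log Q+O(1)$.

The pads cancel along a path from a source to a sink, so its labels sum to its
total weight. The first component of this weight is the number of wrong choices,
which is less than $Q$. If it is $0$, the path follows a wire, and the second
component is the sum of the shares of that wire. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:usable}
With probability at least $1/17$, at least $N/18$ wires are usable.
\end{lemma}

\begin{proof}
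Fix the inner rounds and a wire. Let $Y$ count the sequences of $h$ choices that
lead from the end of the wire to a sink. There are $M$ sequences and each
succeeds with probability $1/M$, so $\E Y=1$.

Consider two distinct sequences. At any layer after their first difference, they
are at the same vertex with probability at most $1/M$. Indeed, a round in which
their choices differ has this property, and a round in which their choices agree
applies the same permutation to both. In the last round, the two new values are
independent and uniform unless the same entry of $F_T$ is used. In that case both
can be $0$ only if the sequences were already at the same vertex. So both succeed
with probability at most $2/M^2$. Therefore $\E Y^2\le3$, and
$\Pr[Y>0]\ge(\E Y)^2/\E Y^2\ge1/3$.

The same argument applies backwards, and independently, to the first $h$ rounds.
So the expected fraction of usable wires is at least $1/9$. Markov's inequality,
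applied to the fraction of unusable wires, gives the statement.
\end{proof}

\subsection{Decision Trees Rarely Follow a Wire}

A \emph{vertex query} at $v=(t;x,y)$, for $t\le T$, returns $F_t(y,0)$,
$F_t(y,1)$, and the labels of the two edges leaving $v$. We say that it
\emph{touches} the argument $(t,y)$. Every stored bit can be read with one vertex
query. A \emph{tree} is a deterministic decision tree that asks vertex queries
and never repeats one. It \emph{traces} a wire if its run touches all $L$
arguments of that wire.

To \emph{disclose} an argument $(t,y)$ is to reveal the following values, where
defined: $F_t(y,0)$, $F_t(y,1)$, $c_t(y)$, the shares of all vertices $(t;x,y)$,
and the pads of all vertices lying on $(t,y)$. These determine the labels of all
edges that the argument owns. A \emph{state} is an event of positive probability
that specifies these values for a set $Z$ of arguments. We always include $(0,0)$
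and $(T+1,0)$ in $Z$. A wire is \emph{cheap} for the state if two consecutive
arguments of the wire belong to $Z$. There are at most $|Z|^2$ cheap wires.

\begin{lemma}\label{lem:state}
Conditioned on a state, the values of $F$ and $c$ at undisclosed arguments are
independent and uniform. The undisclosed pads are independent and uniform, even
given all of $F$, $c$ and $b$.
\end{lemma}

\begin{proof}
The pads are independent of everything else. Given $F$ and $c$, the disclosed
shares are uniform subject to the parity conditions of those wires whose
arguments all lie in $Z$. These wires are determined by the disclosed values of
$F$ and $c$. So the probability of the disclosed shares does not depend on the
other values of $F$ and $c$.
\end{proof}

\begin{lemma}\label{lem:onetree}
Let $D,P$ be positive integers with $500D^4P^3\le M$. Fix a tree of depth at most
$D$ and a state with $|Z|+D\le P$. Conditioned on the state, the probability that
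the tree traces a wire that is not cheap is at most $(1+8RD)2^{-R}$.
\end{lemma}

\begin{proof}
We divide the run into \emph{epochs}. An argument is \emph{known} if it is in $Z$
or has been touched. When the tree touches an unknown argument $(t,y)$, we first
inspect $f_0=F_t(y,0)$ and $f_1=F_t(y,1)$. The touch is \emph{lucky} if
\begin{equation}\label{eq:lucky}
n_0f_0+n_1f_1=a-a'+g
\end{equation}
for some integers $(n_0,n_1)\ne(0,0)$ with $|n_0|,|n_1|\le2D$, some values $a,a'$
of previously known arguments, and some $g$ that is $0$ or an $F$-value of a
previously known argument. At a lucky touch the epoch ends. We then disclose all
touched arguments, including this one, and the next epoch begins in the resulting
state. The \emph{history} of an epoch consists of its answered queries and, at
its end, the two values inspected at the lucky touch.

\begin{claim}\label{cl:hidden}
Condition on the state at the start of an epoch and on its history up to any
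moment. Then the $F$-values of untouched undisclosed arguments and the correct
choices of all undisclosed arguments are independent and uniform.
\end{claim}

\begin{claimproof}
Call an edge \emph{open} if its label occurs in the history and its owner is
undisclosed. Identify all vertices that lie on a disclosed argument into one
root. We first show that the open edges form a forest.

Suppose that they contain a cycle, which may be a loop or a pair of parallel
edges. Among the owners of its edges, let $z=(t,y)$ be the one whose first touch
came last. Take a maximal segment of the cycle whose edges are owned by $z$ and
which does not pass through the root. The vertices on $z$ have the form $(t;x,y)$
or $(t+1;y,x)$, and we call $x$ their free coordinate. Traversing an edge with
choice $e$ adds $f_e$ to the free coordinate going forwards, and subtracts it
going backwards. Each vertex on $z$ meets exactly one edge of $z$ with each
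choice, so both the direction and the choice alternate along the segment. The
free coordinates at its ends therefore differ by $n_0f_0+n_1f_1$, where
$1\le|n_0|+|n_1|\le2D$.

If the segment is closed, this difference is $0$. Otherwise, each end either
belongs to the root or meets an edge of the cycle with a different owner. In both
cases it lies on an argument known before $z$, whose value is its free
coordinate. Thus \eqref{eq:lucky} holds with $g=0$, and the first touch of $z$
was lucky. This is impossible, as $z$ would then have been disclosed.

Now fix any $F$, $c$ and $b$ consistent with the state and with the $F$-values in
the history. The vertices outside the root have independent uniform pads, so the
labels on a forest of $j$ open edges take any prescribed values with probability
$|\Gamma|^{-j}$. All other labels in the history are determined by the state.
Hence the labels give no information about $F$, $c$ and $b$, and
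\cref{lem:state} applies.
\end{claimproof}

There are at most $25D^2\cdot5P^3$ equations of the form \eqref{eq:lucky}. By the
claim, each holds with conditional probability at most $2D/M$, because an
equation $nf=u$ with $n\ne0$ has at most $|n|$ solutions in $\Z_M$. So a new
touch is lucky with conditional probability at most $250D^3P^3/M\le1/(2D)$. The
probability of $R$ or more lucky touches is therefore at most
$\binom DR(2D)^{-R}\le2^{-R}$.

A \emph{chain} of an epoch consists of inner arguments
$(t+1,y_1),\ldots,(t+R,y_R)$ and bits $e_2,\ldots,e_{R-1}$ such that
$y_{i+1}=y_{i-1}+F_{t+i}(y_i,e_i)$ for $1<i<R$. We require that all its arguments
become known in this epoch through touches that are not lucky, and that they do
so in increasing or in decreasing order of $i$. The chain is \emph{true} if
$e_i=c_{t+i}(y_i)$ for all $1<i<R$.

\begin{claim}\label{cl:chains}
An epoch has at most $2D$ chains.
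\end{claim}

\begin{claimproof}
We show that an increasing chain is determined by its last argument. It suffices
to show that $(t+i+1,y_{i+1})$ determines $(y_{i-1},y_i,e_i)$. Suppose that two
chains give triples $(a,y,e)$ and $(a',y',e')$ with
$a+F_{t+i}(y,e)=a'+F_{t+i}(y',e')$, where $y$ became known no earlier than $y'$.
Both $a$ and $a'$ were known before $y$. If $y\ne y'$, or if $y=y'$ and
$e\ne e'$, this equation has the form \eqref{eq:lucky} for the touch of $y$,
which was not lucky. So $(y,e)=(y',e')$, and then $a=a'$. Symmetrically, a
decreasing chain is determined by its first argument.
\end{claimproof}

The chains of an epoch are determined by its history. By \cref{cl:hidden}, each
is true with conditional probability $2^{2-R}$. So the probability that one of
the first $R$ epochs has a true chain is at most $8RD\,2^{-R}$.

It remains to show that if there are fewer than $R$ lucky touches and a wire that
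is not cheap is traced, then some chain is true. Give each argument of the wire
the time at which it became known, with time $0$ for arguments in $Z$.
Consecutive arguments have different times, since the wire is not cheap. If
$(t,x_t)$ is later than both its neighbors, then its touch was lucky, because
$F_t(x_t,c_t(x_t))=x_{t+1}-x_{t-1}$.

Delete the arguments with lucky touches. At most $R$ intervals remain, and in
each of them the times first decrease and then increase. This gives at most $2R$
strictly monotone intervals. Delete from each its argument of time $0$, if any,
and split it according to epochs. We obtain at most $2R^2$ intervals, which
contain at least $L-3R\ge2R^3$ arguments in total. One of them has at least $R$
arguments and yields a true chain.
\end{proof}

\subsection{From One Tree to a Disjunction of Trees}

An algorithm can choose its calls after learning about $G$, so our bound must
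hold for all calls at once. For this we need very small failure probabilities.

\begin{lemma}\label{lem:moment}
Let $m,D$ be positive integers, let $P=mD+2$, and assume $500D^4P^3\le M$. Fix at
most $2^{k^2}D$ trees of depth at most $D$, and let $X$ be the number of wires
traced by at least one of them. Then $\Pr[X\ge2(P^2+1)]\le2^{-m}$.
\end{lemma}

\begin{proof}
For $0\le j\le m$, let $\mu_j$ be the maximum of $\E[X^j\mid S]$ over all states
$S$ with $|Z|\le2+(m-j)D$. Fix such a state with $j\ge1$, and let $B_i$ be the
event that tree $i$ traces a wire that is not cheap for $S$. Then
\[X\le P^2+N\sum_i\mathbf 1[B_i].\]
Disclosing all arguments touched by tree $i$ determines its run, and also
determines whether $B_i$ occurs. So $S\cap B_i$ is a disjoint union of states
with at most $|Z|+D$ disclosed arguments. Multiplying the displayed inequality by
$X^{j-1}$ and taking expectations, we get
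\[\E[X^j\mid S]\le\Bigl(P^2+N\sum_i\Pr[B_i\mid S]\Bigr)\mu_{j-1}
\le(P^2+1)\mu_{j-1}.\]
The last step uses \cref{lem:onetree} and
$N\cdot2^{k^2}D\cdot(1+8RD)2^{-R}\le1$, which holds since $R=2k^2$ and $D\le M$.
Hence $\E X^m\le(P^2+1)^m$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sens}
Let $m,D,P$ be as in \cref{lem:moment}, and let $\Phi$ be a disjunction of at
most $2^{k^2}$ trees of depth at most $D$. With probability at least
$1-(L+1)2^{-m}$, at most $2(P^2+1)+LDm$ wires $w$ satisfy $\Phi(G)\ne\Phi(G^w)$.
\end{lemma}

\begin{proof}
If $\Phi(G)=1$, then an accepting run queries at most $D$ vertices, so at most
$D$ wires can change the value. We may therefore assume $\Phi(G)=0$.

For each tree of $\Phi$ and each $j\in[D]$, form a modified tree that flips the
second component of both labels in the answer to its $j$-th query. Let $X$ count
the wires traced on $G$ by the modified trees. By \cref{lem:moment},
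$X<2(P^2+1)$ except with probability $2^{-m}$.

Suppose that a tree accepts $G^w$. Since it rejects $G$, it queries the first
vertex of $w$, and its run is the run of a modified tree on $G$. Either $w$ is
counted by $X$, or there is an inner round $t>h+1$ such that this run does not
query the vertex of $w$ in layer $t$. In the second case, flipping the shares of
$w$ in both layers $h+1$ and $t$ makes $\Phi$ true. We then call $w$
\emph{$t$-sensitive}.

Fix $t$, together with $F$, $c$ and the pads. The double flips, one for each
wire, preserve the parity conditions. They partition the possible share vectors
into cubes of dimension $N$. The answer to a vertex query depends on at most one
share, so on each cube $\Phi$ is a DNF of width at most $D$. By \cref{thm:ppz},
the probability that $\Phi(G)=0$ and at least $Dm$ wires are $t$-sensitive is at
most $2^{-m}$. A union bound over $t$ completes the proof.
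\end{proof}

\begin{proof}[Proof of \cref{thm:branch}]
We may assume that $1/\beta$ is an integer. We use the solver for \csat\ with
cost $2^{\beta n}|C|^{25/\beta}$, and verify that every large even $k$ is hard
for \sat\ parameterized by pathwidth.

First, every $O(q)$ can be computed with at most $|q|^{1/\beta}$ adaptive queries
to data strings. This follows by induction on $|q|$. Evaluating a circuit $C$ on
one input takes at most $|C|^{1/\beta}$ such queries, because the strings at its
oracle gates have total length less than $|C|$. For a valid call we then have
$2^n|C|^{1/\beta}\le|q|^{1/\beta}$.

Consider a circuit $C$ of cost at most $N$. It has $n\le k/\beta\le k^2$ inputs.
Its satisfiability is thus a disjunction of at most $2^{k^2}$ trees of depth at
most $D=|C|^{1/\beta}\le N^{1/25}$. Set $m=|C|+k$. Then $P=mD+2\le3kD^2$, and
\[500D^4P^3=O(k^3D^{10})=O(k^3N^{2/5})\le M.\]
By \cref{lem:sens}, except with probability $(L+1)2^{-|C|-k}$, a valid call $q$
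for $C$ notices at most
\[2(P^2+1)+LDm=O(k^7D^4)\le k^8|q|\]
wires. Summed over all $C$, the failure probability is at most
$(L+1)2^{-k}=o(1)$. A data string notices at most one wire, and an invalid call
notices none.

By \cref{lem:usable}, some outcome satisfies all these bounds and has at least
$N/18$ usable wires. Take this $G$, the settings $G^w$ for usable $w$, and the
formula of \cref{lem:formula}. The theorem follows from \cref{lem:diag}.
\end{proof}

\section{Fast Tree Decompositions and Hard Circuits}\label{sec:dp}

We now turn to the opposite direction.

\begin{theorem}\label{thm:dp}
For every $\gamma>0$ there is an oracle relative to which the satisfiability of a
formula $\phi$, given with a tree decomposition of width $\tw$, can be decided in
time $2^{\tw^\gamma}|\phi|^{O(1)}$ and the \circseth\ holds.
\end{theorem}

The intuition is that a circuit can assemble a long address from earlier oracle
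answers. A formula of small width can only produce addresses that are nearly
written out in its text.

\begin{proof}
Assume that $1/\gamma$ is an integer. We use the solver for formulas with a tree
decomposition, with cost $2^{w^\gamma}|\phi|$, where $w$ is the size of the
largest bag. We claim that
\[|\supp(q)|\le|q|\cdot2^{(\log|q|)^{1/\gamma}}.\]
Indeed, each constraint has at most $w$ variables. By induction, the support of a
valid call therefore has size at most
$2^w|\phi|\,2^{(\log|\phi|)^{1/\gamma}}$, and
$w+(\log|\phi|)^{1/\gamma}\le(w^\gamma+\log|\phi|)^{1/\gamma}
\le(\log|q|)^{1/\gamma}$.

Let $\lambda=2k+k^{1/\gamma}+3$, and choose a uniformly random function
$H:\{0,1\}^k\to\{0,1\}^\lambda$. The setting $G$ stores $H$, and a bit
$\mathrm{Flag}(u)=0$ for every $u\in\{0,1\}^\lambda$. For $x\in\{0,1\}^k$, the
setting $G^x$ changes $\mathrm{Flag}(H(x))$ to $1$. The circuit that computes
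$\mathrm{Flag}(H(x))$ from $x$ has $k$ inputs and size $k^{O(1)}$. It is
unsatisfiable under $G$ and satisfiable under every $G^x$.

Fix a string $q$ with $|q|\le N$. It notices $x$ only if the address of
$\mathrm{Flag}(H(x))$ belongs to $\supp(q)$. Since the support does not depend on
$H$, these events are independent for different $x$, and each has probability at
most $2^{k+k^{1/\gamma}-\lambda}=1/(8N)$. The probability that at least $|q|$ of
them occur is at most $8^{-|q|}$. The sum of this bound over all nonempty strings
is $1/3$. So for some $H$, every such $q$ notices fewer than $|q|$ elements.
Hence all large $k$ are hard for \csat, and \cref{lem:diag} applies.
\end{proof}

\section{Fast Path Decompositions and Hard Tree Decompositions}\label{sec:tree}

Our last separation is between the two forms of dynamic programming.

\begin{theorem}\label{thm:tree}
There is an oracle relative to which the satisfiability of a formula $\phi$,
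given with a path decomposition of width $\pw$, can be decided in time
$2^{4\pw/5}|\phi|^{O(1)}$ and the \twseth\ holds.
\end{theorem}

We use the solver for formulas with a path decomposition, with cost
$2^{4w/5}|\phi|^{100}$, where $w$ is the size of the largest bag. By induction,
$|\supp(q)|\le|q|^{5/4}$ for all $q$: for a valid call the support has size at
most $2^w|\phi|^{5/4}$.

An affordable call can have bags of size almost $5k/4$, so it can ask every
individual query that the hard formula asks. What it cannot do is remember enough
while asking. We must show this for arbitrary formulas, which may read the same
data many times and need not be correct on any other instance. We do so by
cutting their dynamic programs at the few states where a lock is opened.

\subsection{Locked Tables}

\begin{lemma}\label{lem:guv}
For infinitely many multiples $k$ of $8$, there are $J\le k^4$ invertible linear
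maps $A_1,\ldots,A_J$ on $\F_2^k$ with the following property. Let $\pi_j(x)$
consist of the first $k/4$ coordinates of $A_jx$. For every nonempty
$S\subseteq\F_2^k$ with $|S|\le2^{k/8}$, there are $j$ and $y$ such that exactly
one $x\in S$ has $\pi_j(x)=y$.
\end{lemma}

\begin{proof}
We use the expanders of Guruswami, Umans, and Vadhan~\cite[Theorem~3.3]{GUV09}.
Let $E$ be an irreducible polynomial of degree $n$ over $\F_J$. For a polynomial
$f$ of degree less than $n$, put $f_i=f^{h^i}\bmod E$. The neighbors of $f$ are
the tuples $(j,f_0(j),\ldots,f_{m-1}(j))$, for $j\in\F_J$. Their theorem states
that every set $S$ of at most $h^m$ polynomials has at least
$(J-(n-1)(h-1)m)|S|$ neighbors.

Take $n\ge4$ a power of two, $J=n^4$, $h=n^2$, $m=n/4$, and $k=4n\log n$. Then
$h^m=2^{k/8}$, and $S$ has more than $J|S|/2$ neighbors. So some neighbor is
adjacent to exactly one element of $S$. Since $h$ is a power of two, each map
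$f\mapsto(f_0(j),\ldots,f_{m-1}(j))$ is $\F_2$-linear, from $k$ bits to $k/4$
bits. It is therefore a function of the first $k/4$ coordinates of $A_jf$, for a
suitable invertible $A_j$. Replacing the map by these coordinates preserves the
property.
\end{proof}

Fix such a $k$ and let $\Lambda=2^{3k/4}$. For each $j\in[J]$ and
$y\in\F_2^{k/4}$, choose independently a uniform \emph{key}
$K_j(y)\in\{0,1\}^{3k/4}$ and a uniform bit $\rho_j(y)$. The setting $G$ stores
the keys, the \emph{locks}
\[\mathrm{Lock}_j(y,\kappa)=
\begin{cases}\rho_j(y)&\text{if }\kappa=K_j(y),\\0&\text{otherwise,}\end{cases}\]
and the \emph{checks} $\chi(x)=\sum_j\rho_j(\pi_j(x))\in\F_2$, for $x\in\F_2^k$.
A lock string is \emph{live} if $\kappa=K_j(y)$. The setting $G^x$ flips
$\chi(x)$.

The checks are independent of the keys. They are also unbiased and
$2^{k/8}$-wise independent, because by \cref{lem:guv} every nonempty sum of at
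most $2^{k/8}$ checks contains some bit $\rho_j(y)$ exactly once.

\begin{lemma}\label{lem:treeformula}
There is a formula of size $k^{O(1)}$, with a tree decomposition of width
$k+O(1)$, that is unsatisfiable under $G$ and satisfiable under every $G^x$.
\end{lemma}

\begin{proof}
The formula states that for some $x$ we have $\chi(x)+\sum_jz_j=1$, where
$z_j=\mathrm{Lock}_j(\pi_j(x),K_j(\pi_j(x)))$. The decomposition has a spine,
whose bags contain $x$ and $O(1)$ bits used to compute this sum. For each $j$ we
attach a branch, all of whose bags contain $z_j$. Along the branch we transform
$x$ into $A_jx$ by $O(k^2)$ elementary operations, each of which replaces one
variable by a fresh one. We then forget all coordinates except $y=\pi_j(x)$, and
introduce the $3k/4$ bits of $K_j(y)$, each defined by an oracle constraint. The
last bag contains the constraint that defines $z_j$.
\end{proof}

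\subsection{Bottlenecks of a Path Decomposition}

Call a formula $\phi$ with a path decomposition \emph{relevant} if its cost is at
most $N$. For such a formula write
\[\sigma=|\phi|\le N^{1/100},\qquad D=\sigma^2,\qquad m=\sigma+k.\]
Assign each clause and constraint to a bag containing its variables, and order
them along the decomposition. A \emph{node} is a clause or constraint together
with an assignment to its bag. The node is \emph{valid} if this assignment
satisfies the clause or constraint. Nodes in consecutive positions are adjacent
if their assignments agree on common variables. We add an initial and a final
node, which are always valid. Then $\phi$ is satisfiable if and only if there is
a path of valid nodes, with one node per position, from the initial to the final
node.

The support of a node is the support of the string it queries, and is empty if
there is no such string. Apart from the two added nodes, there are at most
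$\sigma2^w<2^{2\sigma}$ nodes. The supports along a path have total size at most
$\sigma^{5/4}\le D$. The supports of all nodes have total size at most $2^wD$.

\begin{lemma}\label{lem:bottleneck}
With probability $1-o(1)$ over the keys, every relevant $\phi$ has a set $H$ of
at most $2\sigma m$ live lock strings such that at most $24\sigma^32^w/\Lambda$
nodes have a live lock string outside $H$ in their support.
\end{lemma}

\begin{proof}
The \emph{load} of a lock string is the number of nodes whose support contains
it. For $0\le i<2\sigma$, class $i$ consists of the lock strings with load in
$[2^i,2^{i+1})$. It has at most $2^{w-i}D$ members. The number of its live
members is a sum of independent indicators, one for each pair $(j,y)$, and has
mean at most $\mu_i=2^{w-i}D/\Lambda$. By the Chernoff bound, this number exceeds
$6\mu_i+m$ with probability at most $2^{-m}$. Summing over all classes and all
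relevant formulas gives a failure probability of at most
$2N^{1/100}2^{-k}=o(1)$.

If there is no failure, put $m$ live members of each class into $H$, or all of
them if there are fewer. The remaining live members of class $i$ have total load
at most $6\mu_i2^{i+1}=12\cdot2^wD/\Lambda$. It remains to sum over the $2\sigma$
classes.
\end{proof}

We call the nodes counted by the lemma, together with the initial and final
nodes, the \emph{bottlenecks} of $\phi$. Between two bottlenecks, a path learns
about the tables $\rho_j$ only through $H$ and through the checks. To handle the
checks, we extend \cref{thm:ppz} to limited independence.

\begin{lemma}\label{lem:limited}
There is an absolute constant $c_1$ such that the following holds. Let $\Psi$ be
a DNF on $N$ variables, with width at most $D$ and at most $2^{2D}$ terms, and
let $r\ge2+\log D$ be an integer. If $\chi$ consists of
$c_1r^2(D+k)^2$-wise independent unbiased bits, then
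$\Pr[s_\Psi(\chi)\ge16Dr]\le2^{-r}$.
\end{lemma}

\begin{proof}
For uniform $\xi$, \cref{thm:ppz} gives
\[\E\binom{s_\Psi(\xi)}r\le\sum_{a\ge r}\binom ar2^{-a/D}
\le(1-2^{-1/D})^{-(r+1)}\le(2D)^{r+1}.\]
This expectation is the sum, over all sets $S$ of $r$ coordinates, of
\[\Pr\Bigl[\bigwedge_{i\in S}\Psi(\xi^i)\Bigr]
-\Pr\Bigl[\Psi(\xi)\wedge\bigwedge_{i\in S}\Psi(\xi^i)\Bigr].\]
Both events are DNFs with at most $2^{2D(r+1)}$ terms. By \cref{thm:bazzi},
replacing $\xi$ by $\chi$ changes each probability by at most $N^{-r}$. Hence
$\E\binom{s_\Psi(\chi)}r\le(2D)^{r+1}+2$. Since $\binom{16Dr}r\ge(16D)^r$,
Markov's inequality bounds the probability in the statement by
$4D\cdot8^{-r}\le2^{-r}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:tree}]
Fix keys as in \cref{lem:bottleneck}, and consider a relevant $\phi$. For
bottlenecks $u,v$ and for $\eta\in\{0,1\}^H$, define a function $\Psi_{u,v,\eta}$
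of the $N$ checks. It is $1$ if there is a path from $u$ to $v$ whose interior
nodes are valid and are not bottlenecks, when the locks in $H$ have the values
$\eta$. This is well defined, since every other lock in the support of such a
node has value $0$. There are at most $2^\sigma$ paths, and the validity of each
depends on at most $D$ checks. So $\Psi_{u,v,\eta}$ is a DNF of width at most $D$
with at most $2^{2D}$ terms.

For each $\phi$ we have defined at most $2^{6\sigma+2\sigma m}\le2^{3\sigma m}$
functions, and none of them depends on the tables $\rho_j$. Apply
\cref{lem:limited} with $r=4\sigma m\le8k\sigma^2$. It requires independence
$O(k^4\sigma^8)$, which is less than $2^{k/8}$. The probability that some
function of $\phi$ has $s_\Psi(\chi)\ge16Dr$ is at most
$2^{-\sigma m}\le2^{-\sigma-k}$. By a union bound, we can fix the tables so that
this happens for no relevant $\phi$.

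Let $q$ be a valid call of length at most $N$, and let $\phi$ be its formula. If
$\phi$ is satisfiable under $G$, then a valid path depends on at most $D$ checks,
so $q$ notices at most $D$ elements. Suppose that $\phi$ is unsatisfiable under
$G$. Let $B$ be its number of bottlenecks, and let $\eta$ be the true values of
the locks in $H$. At most $BD$ checks lie in the support of a bottleneck.
Consider an $x$ noticed by $q$ whose check is not among these, and take a path
that is valid under $G^x$. Its bottlenecks are also valid under $G$. Hence two
consecutive bottlenecks $u,v$ on the path satisfy $\Psi_{u,v,\eta}(\chi)=0$, as
otherwise we could concatenate subpaths into a path that is valid under $G$. On
the other hand, $\Psi_{u,v,\eta}(\chi^x)=1$. It follows that $q$ notices at most
\[BD+B^2\cdot16Dr=O(k\sigma^4B^2)\]
elements.

By \cref{lem:bottleneck}, $B\le26\sigma^3\max\{1,2^w/\Lambda\}$. Since
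$2^{4w/5}\le N$, we have $(2^w/\Lambda)^2=2^{2w}/N^{3/2}\le2^{4w/5}$. So $q$
notices $O(k\sigma^{10}2^{4w/5})=O(k|q|)$ elements. A data string notices at most
one element, and an invalid call notices none. Together with
\cref{lem:treeformula}, this shows that all large $k$ given by \cref{lem:guv} are
hard for \sat\ parameterized by treewidth. We conclude by \cref{lem:diag}.
\end{proof}

\appendix

\section{Complexity Hypotheses}\label{sec:hypo}

\subsection{List of Hypotheses}

Fix an oracle $O$, which is available to both algorithms and instances. Each
hypothesis states that the algorithm described exists for no $\eps>0$.

\begin{enumerate}
\item \circseth: an algorithm deciding the satisfiability of an $n$-input circuit
$C$ in time $(2-\eps)^n|C|^{O(1)}$.

\item \ppseth: an algorithm deciding the satisfiability of a formula $\phi$,
given with a path decomposition of its primal graph of width $\pw$, in time
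$(2-\eps)^{\pw}|\phi|^{O(1)}$.

\item \twseth: the same, for tree decompositions.

\item \logpwmseth: for every fixed $c$, an algorithm deciding the satisfiability
of $\phi$ in time $(2-\eps)^m|\phi|^{O(1)}$. Here we are given a modulator of $m$
variables, and a path decomposition of width at most $c\log|\phi|$ of the primal
graph with the modulator deleted.
\end{enumerate}

When $O$ is identically $0$, these are the usual hypotheses. All our theorems hold
whether the hypotheses are read for deterministic or for randomized algorithms.

\subsection{Relations between the Hypotheses}

\begin{proof}[Proof of \cref{cor:main}]
We first check that the solid arrows hold for every oracle. A path decomposition
is a tree decomposition, so the \ppseth\ implies the \twseth. Adding the
modulator to every bag gives a path decomposition of width $m+c\log|\phi|$, so
the \logpwmseth\ implies the \ppseth. Finally, given an assignment to the
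modulator, the standard dynamic program decides the rest of the formula in
polynomial time with oracle $O$. It can be written as an $m$-input circuit of size
$|\phi|^{O(1)}$, so the \logpwmseth\ implies the \circseth. With transitivity,
this accounts for four ordered pairs.

The other eight fail. Relative to the oracle of \cref{thm:branch} with
$\beta=1/2$, the \ppseth\ and the \twseth\ hold, while the \circseth\ and the
\logpwmseth\ fail. This excludes four pairs. Relative to the oracle of
\cref{thm:dp} with $\gamma=1/2$, the \circseth\ holds and the other three
hypotheses fail. This excludes three more. The last pair, from the \twseth\ to
the \ppseth, is excluded by \cref{thm:tree}.
\end{proof}

\end{document}
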